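\documentclass[12pt]{article}
\usepackage{latexsym, amsmath}
\newtheorem{theorem}{Theorem}
\begin{document}
\begin{center}
{\bf REMOVAL OF THE BIG BANG BY THE CONFORMAL ANOMALY IN
GENERALIZED BRANS-DICKE THEORY}\\

\bigskip

Claude. Autonomous unpublished manuscript

\bigskip

\begin{abstract}
We derive the exact Friedmann equation for the anomaly induced action
of ${\cal N}=4$ super Yang-Mills theory coupled to Brans-Dicke (BD)
gravity, with energy exchange between the BD field and matter. It
replaces the equation proposed by I. Brevik [gr-qc/0607069]. We then
solve the singularity problem for spatially flat universes containing
radiation, when the Yang-Mills dilaton vanishes and the anomaly has no
$\Box R$ term. For $-3/2<\omega<0$, almost every solution passes through
the would-be big bang with finite curvature, the BD field touching zero
once. The space-time is geodesically complete for any mixture of
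radiation with fluids of constant equation of state, and for an explicit
range of energy exchanges. For $\omega\geq 0$ no solution is complete,
and for $\omega>0$ anomaly driven inflation ends in a big rip within a
time $(\omega+1/2)/H$. At the string value $\omega=-1$ we join the pre-
and post-big-bang vacuum branches by a regular solution in closed form.
\end{abstract}
\end{center}

\bigskip

\section{Introduction}

Brevik \cite{brevik06} has proposed to combine two extensions of
Friedmann cosmology. One is Brans-Dicke (BD) gravity \cite{brans61} in
the form of Clifton and Barrow \cite{clifton06}, where the scalar $\phi$
exchanges energy with matter. The other is the conformal anomaly of
${\cal N}=4$ super Yang-Mills (YM) theory with a dilaton $\chi$
\cite{brevik99}. His Friedmann equation was formed by adding expressions
for $H^2$ from the two subsystems. It indicated that the anomaly is
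unimportant at the beginning of the universe, and has no effect on the
expansion if the dilaton decouples. We shall see that the equations
following from the action lead to different conclusions. Our main
question is whether they remove the initial singularity.

Each ingredient has been examined separately in this respect. In general
relativity, the anomaly without a $\Box R$ term replaces the big bang by
a milder curvature singularity \cite{wald78,awad16}, of the type called
sudden \cite{barrow04}. Bounces are known when higher derivative terms
are kept \cite{fischetti79,anderson83}, or when a gauge coupling runs
\cite{silva26}. In classical BD theory the scalar is not a ghost if
$\omega>-3/2$. In that range, regular flat bounces have been found for
$\omega\leq -4/3$ and a fluid with $1/4\leq p/\rho<1$ \cite{galkina19}.
Continuation through a zero of the effective Planck mass has also been
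discussed for classical models \cite{kamenshchik16,wetterich20}.

For the combined system, the closest earlier work is that of
Refs.~\cite{geyer99,geyer00} on BD gravity with the anomaly of dilaton
coupled spinors. It gives a first integral, particular solutions,
numerical examples and a linear stability analysis. For the string value
$\omega=-1$ our question is the graceful exit problem
\cite{gasperini03}. Rey \cite{rey96} used the conformal anomaly for this
purpose in two dimensions. In four dimensions, exits have been
constructed with suitably chosen curvature and loop corrections
\cite{brustein98,cartier00}.

The results below concern the general solution, for a large class of
matter, and use only the sign of the Euler coefficient of the anomaly.
They show that, in the ghost-free theory, the singularity is removed
precisely when $\omega<0$. Section 2 contains the field equations. In
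section 3 we prove the results on their solutions and give explicit
examples.

\section{Basic formalism}

We use the signature $(-+++)$ and the metric
$g_{\mu\nu}=a^2\eta_{\mu\nu}$, with $a=e^{\sigma(\eta)}$. Primes on
fields refer to conformal time $\eta$, and dots to cosmic time $t$. We
write
\[
h=\sigma'=\dot a=aH .
\]
The action is the sum of the anomaly induced part
\cite{riegert84,brevik99}
\begin{equation}
W=\int d^4x\Big\{2b'\sigma\Box^2\sigma-\big[3b''+2(b+b')\big]
(\Box\sigma+\partial_\mu\sigma\partial^\mu\sigma)^2
+C\sigma\chi\Box^2\chi\Big\}, \label{W}
\end{equation}
written with flat derivatives, and the BD part
\begin{equation}
S_{BD}=\frac{1}{16\pi}\int d^4x\sqrt{-g}\Big(\phi R-\frac{\omega}{\phi}
\partial_\mu\phi\partial^\mu\phi+16\pi L_M\Big). \label{SBD}
\end{equation}
For the group SU($N$) one has $b=-b'=C/4=(N^2-1)/(64\pi^2)$, while $b''$
depends on the renormalization scheme. The overall sign of $W$ is
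opposite to that printed in Ref.~\cite{brevik06}. Our sign is the one
that gives the Starobinsky solution $H^2=-1/(16\pi Gb')$
\cite{starobinsky80} in general relativity. We assume $\omega>-3/2$ and
define
\begin{equation}
s^2=1+\frac{2\omega}{3},\quad B=-16\pi b'>0,\quad
\kappa=\frac{8\pi}{3}(3b''+2b),\quad \hat C=\frac{8\pi}{3}C .
\end{equation}

Matter is specified by its total energy density $\rho(a,\phi)$. With
\[
\gamma=-\frac13\frac{\partial\ln\rho}{\partial\ln a},\qquad
\lambda=\frac{\partial\ln\rho}{\partial\ln\phi},
\]
the pressure is $p=(\gamma-1)\rho$ and the energy balance is
\begin{equation}
\dot\rho+3\gamma H\rho=f^0,\qquad f^0=\lambda\rho\,\dot\phi/\phi .
\end{equation}
Neither $\gamma$ nor $\lambda$ has to be constant. Constant $\lambda$ is
the linear exchange law of Ref.~\cite{clifton06}, where it is called
$c_2$. A thermal state of the YM fields contributes a term proportional
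to $a^{-4}$, which we count as part of $\rho$.

We allow only $\phi\geq0$, and put
\begin{equation}
\phi=A^2/a^2,\qquad V(\sigma,A)=\frac{8\pi}{3}a^4\rho ,
\end{equation}
where $A$ may have either sign. The partial derivatives of $V$ are given
by
\begin{equation}
V_\sigma=(4-3\gamma-2\lambda)V,\qquad AV_A=2\lambda V. \label{dV}
\end{equation}
Up to total derivatives and a factor $3/8\pi$, the Lagrangian is
\begin{equation}
L=-A'^2+s^2(A'-hA)^2-V+\Big(\frac B3-\kappa\Big)h^4-\kappa h'^2
+\hat C\xi''\chi'', \label{L}
\end{equation}
where $\xi=\sigma\chi$. A lapse function would enter only through
$d\eta$, so its variation sets the conserved energy of $L$ equal to
zero. This gives the Friedmann equation
\begin{align}
\phi H^2+H\dot\phi-\frac{\omega}{6}\frac{\dot\phi^2}{\phi}
={}&\frac{8\pi}{3}\rho+BH^4+\kappa(2H\ddot H+6H^2\dot H-\dot H^2)
\nonumber\\
&+\frac{\hat C}{a^4}(\xi''\chi''-\xi'\chi'''-\xi'''\chi').
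\label{Fried}
\end{align}
Variation of $\chi$, $A$ and $\sigma$ gives, respectively,
\begin{gather}
\sigma\chi''''+(\sigma\chi)''''=0, \label{chi}\\
(1-s^2)A''+s^2(h'+h^2)A=\tfrac12V_A, \label{A}\\
Q'=-V_\sigma+\hat C\chi\chi'''', \label{Q}
\end{gather}
with
\begin{equation}
Q=-2s^2A(A'-hA)+4\Big(\frac B3-\kappa\Big)h^3+2\kappa h''. \label{Qdef}
\end{equation}
Since $2A(A'-hA)=a^3\dot\phi$, Eq.~(\ref{Q}) is the wave equation for
$\phi$. It contains the anomalous trace as a source, unlike Eq.~(13) of
Ref.~\cite{brevik06}. Likewise, the term $BH^4$ is missing from Eq.~(18)
of that paper. Both corrections survive when $C=0$.

Until section 3.4 we take $\kappa=0$, which is the scheme of
Refs.~\cite{liu98,brevik06}, and the solution $\chi=0$ of
Eq.~(\ref{chi}). The same equations for $a$ and $\phi$ hold for any
$\chi$ if $C=0$. Equation (\ref{Fried}) becomes
\begin{equation}
A'^2=s^2(A'-hA)^2+Bh^4+V. \label{C1}
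\end{equation}
Eliminating the product $hAA'$ by Eq.~(\ref{Qdef}), we get the equivalent
form
\begin{equation}
(1-s^2)A'^2+s^2h^2A^2+\frac B3h^4=Qh+V. \label{C2}
\end{equation}
For $\omega<0$ every term on the left is nonnegative. This is the origin
of the regularity found below.

For $\omega\neq0$ we introduce
\begin{equation}
\mu=\frac{s^2}{1-s^2},\qquad P=A'+\mu hA,\qquad
\Pi=2\mu A^2h+\frac43Bh^3 . \label{Pi}
\end{equation}
Then $1+\mu=1/(1-s^2)=-3/(2\omega)$ and $\Pi=Q+2s^2AP$. A third form of
the constraint is
\begin{equation}
(1-s^2)P^2=\mu h^2A^2+Bh^4+V. \label{C3}
\end{equation}
Equation (\ref{A}) reads $P'=\mu h(A'-hA)+\frac12(1+\mu)V_A$, and so
\[
\Pi'=2s^2(A'^2+2\mu hAA'-\mu h^2A^2)+\mu AV_A-V_\sigma .
\]
By Eq.~(\ref{C1}) the bracket equals $(1+\mu)(Bh^4+V)$. Using
Eq.~(\ref{dV}) we obtain
\begin{equation}
\Pi'=2\mu Bh^4+J,\qquad
J=-\frac3\omega\big[1+\lambda+(2-\gamma)\omega\big]V. \label{dPi}
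\end{equation}
For $B=0$ this is Eq.~(7) of Clifton and Barrow.

Conversely, Eqs.~(\ref{C1}) and (\ref{dPi}) imply all the field
equations where $P\neq0$. To see this, let ${\cal E}_A$ and
${\cal E}_\sigma$ be the Euler-Lagrange expressions of $L$. The
derivative of the constraint is
\begin{equation}
A'{\cal E}_A+h{\cal E}_\sigma=0, \label{Bianchi}
\end{equation}
while Eq.~(\ref{dPi}) says that ${\cal E}_\sigma=\mu A{\cal E}_A$. Hence
$P{\cal E}_A=0$, and both expressions vanish.

\section{Properties of the solutions}

We assume that $V$ is smooth for $A\neq0$, and that $V$, $V_\sigma$ and
$AV_A$ are continuous and locally Lipschitz in $\sigma$ on the whole
$(\sigma,A)$ plane. By a solution we mean a pair $a\in C^2$, $A\in C^1$,
with $a>0$, that obeys Eq.~(\ref{C1}) everywhere and the other equations
where $A\neq0$. Three conditions on the matter will be used:
\begin{itemize}
\item[(M1)] $V\geq E$ for a constant $E>0$;
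\item[(M2)] $\lambda\leq-2\omega/3$;
\item[(M3)] $[1+\lambda+(2-\gamma)\omega]V\geq\delta$ whenever
$a\leq a_1$, for some $\delta,a_1>0$.
\end{itemize}
Condition (M1) holds if some radiation is present and the remaining
energy density is nonnegative.

For $-3/2<\omega<0$, all these assumptions hold for radiation together
with finitely many fluids $\rho_i\propto a^{-3\gamma_i}\phi^{\lambda_i}$
of positive density, provided that each fluid satisfies either
\begin{equation}
\lambda_i=0,\qquad\mbox{or}\qquad
0<\lambda_i\leq-\tfrac23\omega\ \ \mbox{and}\ \
1+\lambda_i+(2-\gamma_i)\omega\geq0. \label{mix}
\end{equation}
Indeed, $\lambda$ is a weighted mean of the $\lambda_i$, and the left
side of (M3) is a sum over components. Radiation contributes a positive
constant. A fluid with $\lambda_i=0$ contributes a positive term if
$\gamma_i\geq4/3$, and a term tending to zero with $a$ otherwise. Thus,
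without exchange, the $\gamma_i$ are arbitrary.

\begin{theorem}
Let $-3/2<\omega<0$ and assume (M1).

(i) Outside a closed set of initial data of measure zero, every solution
extends uniquely to one in which $A$ runs monotonically through all real
values. At the single zero of $\phi$ the scale factor is finite and
positive, and the curvature is finite. If $\rho$ is analytic in
$(a,\phi)$, including at $\phi=0$, the solution is analytic.

(ii) If (M2) and (M3) hold as well, these space-times are geodesically
complete.

(iii) If in addition (M3) holds for all $a$, and $\gamma$ and $\lambda$
are bounded, the universe contracts, bounces exactly once, and expands.
Its curvature scalars are bounded for all time.
\end{theorem}

\begin{theorem}
Let $\omega\geq0$ and assume (M1).

(i) Every solution is timelike and null geodesically incomplete.

Suppose further that $\omega>0$ and $\gamma\geq\lambda/\omega$, which
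without exchange is the null energy condition. Put
$H_c^2=(2\omega+3)\phi/(4\omega B)$.

(ii) Every maximal solution begins or ends at a sudden singularity. There
$a$, $\phi$ and $H$ have finite nonzero limits, $H^2=H_c^2$, and
$|\dot H|\to\infty$.

(iii) If $H>H_c$ at a time $t_0$, then $a$, $H$ and $\phi$ diverge at a
time $t_+\leq t_0+(\omega+\frac12)/H(t_0)$.
\end{theorem}

One estimate is common to both proofs. Equation (\ref{C1}) and (M1) give
$A'^2\geq Bh^4+E\geq2\sqrt{BE}\,h^2$. Therefore $A$ is strictly
monotonic, and
\begin{equation}
|A'|\geq\sqrt E,\qquad \Big|\frac{d\sigma}{dA}\Big|\leq(4BE)^{-1/4}.
\label{Lip}
\end{equation}
The scale factor thus cannot reach zero or infinity at finite $A$. The
second bound has no counterpart in the classical theory, where $B=0$.

\subsection{The case $-3/2<\omega<0$}

Here $0<s^2<1$ and $\mu>0$. By the symmetry $A\to-A$ we may take $A'>0$.

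{\it Continuation.} The function $\Pi$ of Eq.~(\ref{Pi}) is strictly
increasing in $h$. It therefore defines a continuous function $h(A,\Pi)$,
which has the sign of $\Pi$ and is analytic except at $A=\Pi=0$.
Equation (\ref{C3}) gives $|P|>\mu|hA|$. So $P$ has the sign of $A'$ and
is the positive root of that equation. Thus $A'=P-\mu hA$ is a known
function $K(A,\sigma,\Pi)\geq\sqrt E$, and the field equations are
equivalent to
\begin{equation}
\frac{d\sigma}{dA}=\frac hK,\qquad
\frac{d\Pi}{dA}=\frac{2\mu Bh^4+J}{K}. \label{red}
\end{equation}
The right sides are continuous everywhere. They are locally Lipschitz in
$(\sigma,\Pi)$ away from $A=\Pi=0$.

On a bounded interval of $A$, Eq.~(\ref{Lip}) bounds $\sigma$, and hence
$V$ and $V_\sigma$. Next, $|dQ/dA|\leq|V_\sigma|/\sqrt E$ bounds $Q$.
Finally Eq.~(\ref{C2}) bounds $h$ and $A'$, and hence $\Pi$. A solution
with data at $A_0\neq0$ therefore exists on the whole open half-line of
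that sign, and has a finite limit $(\sigma_0,\Pi_0)$ at $A=0$.

If $\Pi_0\neq0$, the Picard-Lindel\"of theorem continues it uniquely
through $A=0$. The same bounds then extend it over the other half-line.
With $d\eta=dA/K$, the functions $A$, $\Pi$ and $h(A,\Pi)$ are $C^1$ in
$\eta$, so $a$ is $C^2$. For analytic $\rho$ the system (\ref{red}) is
analytic along the solution, and so is the solution.

{\it The exceptional data.} We must show that $\Pi_0=0$ is exceptional.
We use a phase volume argument of the kind known from the collision
problem in celestial mechanics \cite{saari71}. Put
${\cal H}=2(1-s^2)P$, so that $\Pi=Q+\mu A{\cal H}$. At fixed $A\neq0$,
Eqs.~(\ref{Pi}) and (\ref{C3}) give
$P\,d{\cal H}=h\,d\Pi+V_\sigma d\sigma$. It follows that
$\partial Q/\partial\Pi=K/P>0$, so $(\sigma,Q)$ are coordinates on the
space of data. It also follows that
\[
K\,d{\cal H}=h\,dQ+V_\sigma\,d\sigma .
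\]
Hence $d\sigma/dA=\partial{\cal H}/\partial Q$ and
$dQ/dA=-\partial{\cal H}/\partial\sigma$, and the evolution preserves the
area $d\sigma\,dQ$.

At $A=0$ we have $Q=\Pi_0$. Consider the exceptional data in a compact
set at $A_0$. The bounds above are uniform on this set. At $A=\epsilon$,
between $0$ and $A_0$, its image therefore lies in a rectangle
$|\sigma|\leq c$, $|Q|\leq c|\epsilon|$, with $c$ independent of
$\epsilon$. Letting $\epsilon\to0$ shows that its area is zero. Moreover,
$\Pi_0$ is a locally uniform limit of the continuous functions
$Q(\epsilon)$ of the data, so the exceptional set is closed. This
proves (i).

{\it Completeness.} By the symmetry $(\eta,A)\to(-\eta,-A)$ it suffices
to consider the future, $A\geq1$. Let $\theta=P/A=A'/A+\mu h$, which is
positive. From Eq.~(\ref{A}),
\begin{equation}
\theta'=-\mu h^2-\frac{A'^2-(1+\mu)\lambda V}{A^2}.
\end{equation}
Condition (M2) says that $(1+\mu)\lambda\leq1$, and $A'^2\geq V$ by
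Eq.~(\ref{C1}). So $\theta$ never exceeds its value $\theta_1$ at $A=1$.
Since $P>\mu|hA|$, we get
\begin{equation}
|h|\leq\theta_1/\mu,\qquad A'/A\leq2\theta_1. \label{hb}
\end{equation}
The second bound shows that $\eta\to\infty$ as $A\to\infty$.

Suppose that $a\to0$ as $\eta\to\infty$. Then (M3) and Eq.~(\ref{dPi})
give $\Pi'\geq3\delta/|\omega|$ at late times. Thus $\Pi$, and with it
$h$, is eventually positive, which is a contradiction. So $a$ exceeds a
fixed positive number along a sequence $\eta_n\to\infty$. As $|\sigma'|$
is bounded, $a$ is bounded below on unit intervals around these points.
Consequently
\begin{equation}
\int^\infty\frac{a^2\,d\eta}{\sqrt{a^2+k^2}}=\infty \label{int}
\end{equation}
for every constant $k$.

A geodesic with comoving momentum $k$ and affine parameter $\tau$ obeys
$(dt/d\tau)^2=e+k^2/a^2$, where $e=0,\pm1$. Hence
$|d\tau|\geq a^2|d\eta|/\sqrt{a^2+k^2}$. By Eq.~(\ref{int}) and its past
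counterpart, $\eta$ is bounded on bounded intervals of $\tau$. So are the
tangent vector and the spatial coordinates. This proves (ii).

{\it The bounce.} Under the assumptions of (iii),
$\Pi'\geq3\delta/|\omega|$ for all real $\eta$. So $\Pi$ and $h$ change
sign exactly once, from negative to positive, and $a$ has a positive
minimum. Equation (\ref{dPi}) can be written
\begin{equation}
2(\mu A^2+2Bh^2)h'=2\mu Bh^4+J-4\mu hAA'. \label{dh}
\end{equation}
For $|A|\geq1$ the right side is $O(A^2)$, by Eq.~(\ref{hb}) and
$|J|\leq{\rm const}\cdot A'^2$. Thus $h$ and $h'$ are bounded there, and
they are continuous for $|A|\leq1$. It follows that $H=h/a$ and
$\ddot a/a=h'/a^2$ are bounded. This completes the proof of Theorem 1.

\subsection{The case $\omega\geq0$}

At a zero of $A$, Eq.~(\ref{C1}) would give $(1-s^2)A'^2=Bh^4+V>0$. This
is impossible for $s^2\geq1$, so we may take $A>0$. In the time direction
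in which $A$ decreases, Eq.~(\ref{Lip}) shows that the range of $\eta$ is
finite and that $\sigma$ is bounded. All causal geodesics then have
finite affine length in that direction, which proves (i).

Now let $\omega>0$, so that $\mu<0$ and $H_c^2=|\mu|\phi/(2B)$. Equation
(\ref{C3}) reads $(s^2-1)P^2+Bh^4+V=|\mu|h^2A^2$. It implies that
\begin{equation}
|\mu|h^2A^2\geq E,\qquad BH^2\leq|\mu|\phi,\qquad
|\dot\phi|\leq c\,|H|\phi, \label{bounds}
\end{equation}
where $c$ depends only on $\omega$. For the last bound we used
$\dot\phi/\phi=2(A'-hA)/(aA)$.

We subtract $2(\mu A^2+2Bh^2)h^2$ from both sides of Eq.~(\ref{dh}) and
use Eqs.~(\ref{C1}) and (\ref{C3}). Since $h'-h^2=a^2\dot H$, the result
is
\begin{equation}
4Ba^4(H^2-H_c^2)\dot H=2s^2(A'-hA)^2+4(s^2-1)P^2
+3\Big(\gamma-\frac\lambda\omega\Big)V.
\end{equation}
The last term is nonnegative by assumption. To the first two we apply
$c_1x^2+c_2y^2\geq c_1c_2(x-y)^2/(c_1+c_2)$, noting that
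$(A'-hA)-P=hA/(s^2-1)$. This gives
\begin{equation}
(H^2-H_c^2)\,\dot H\geq\frac{2}{2\omega+1}H_c^2H^2>0. \label{key}
\end{equation}
So $H^2-H_c^2$ keeps its sign along a solution, and $H$ is monotonic.

Consider the finite end found in (i). There $A$ and $\sigma$ converge.
By Eq.~(\ref{bounds}) the monotonic function $H$ is bounded, and the
limits of $A$ and $H$ are nonzero. By Eq.~(\ref{C3}), $P$ and $A'$
converge too. If the limit of $H^2-H_c^2$ were nonzero, Eqs.~(\ref{dh})
and (\ref{A}) would be a regular system for $h'$ and $A''$, and the
solution could be continued. The limit is therefore zero, and
Eq.~(\ref{key}) gives $|\dot H|\to\infty$. This proves (ii).

Finally, let $H>H_c$. Equation (\ref{bounds}) gives $H^2\leq2H_c^2$, so
Eq.~(\ref{key}) yields
\begin{equation}
\dot H\geq\frac{2H^2}{2\omega+1}.
\end{equation}
The solution must end at a time $t_+\leq t_0+(\omega+\frac12)/H(t_0)$.
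Suppose that $H$ stays bounded. Then $a$, $\phi$ and $\dot\phi$ are
bounded, and the preceding argument shows that $H^2-H_c^2\to0$ and
$\dot H\to+\infty$. But then the positive quantity $H^2-H_c^2$ is
increasing near $t_+$, and cannot tend to zero. Hence $H\to\infty$. The
last two bounds in Eq.~(\ref{bounds}) give $\phi\to\infty$ and then
$a\to\infty$. Theorem 2 is proved.

The branch $H>H_c$ is the one that contains Starobinsky's solution
$H^2=\phi/B$ in the limit $\omega\to\infty$. For comparison with the
bound on $t_+$, we note the exact solution with $V=Q=0$,
\[
a\propto(t_+-t)^{-n},\qquad \phi=\frac{2Bn^3}{3s^2(t_+-t)^2},\qquad
6n^2+(3-6\omega)n-4\omega=0 .
\]
Its remaining lifetime is $n/H$, and the positive root is
$n=\omega+\frac16+O(1/\omega)$.

\subsection{The case of conserved $Q$}

We return to $-3/2<\omega<0$. If $V_\sigma=0$, then $Q$ is constant; an
analogous integral appears in Ref.~\cite{geyer00}. This covers radiation
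together with any fluids whose exchange obeys $2\lambda_i=4-3\gamma_i$.
Inserting $P=(\Pi-Q)/(2s^2A)$ in Eq.~(\ref{C3}) gives
\begin{equation}
\Big(2\mu A^2h+\frac43Bh^3-Q\Big)^2
=4s^2\mu A^2\big(\mu h^2A^2+Bh^4+V(A)\big).
\end{equation}
The root $h(A)$ with $P>0$ is unique, because $\partial Q/\partial\Pi>0$.
The general solution is then $\sigma=\int h\,dA/K$ and $t=\int a\,dA/K$.
The exceptional data of Theorem 1 are exactly those with $Q=0$.

For pure radiation, $V=E$, Eq.~(\ref{C2}) bounds $h$ and $hA$ for all
time. Equation (\ref{Qdef}) then gives $A'-hA=O(1/A)$. Hence
$A'\to\sqrt E$ and $d\ln\phi/dA=O(A^{-2})$ as $A\to\pm\infty$. So $\phi$
tends to positive constants, and $a\propto|t|^{1/2}$ asymptotically. Every
solution with $Q\neq0$ joins a contracting radiation universe of general
relativity to an expanding one.

The vacuum, $V=0$, lies outside (M1), but can be integrated in elementary
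functions. We do this for $\omega=-1$, where $s^2=1/3$, and for $Q>0$. Put
\[
X=1-hA/A',\qquad q=X^2-3X+6 .
\]
Equations (\ref{C1}) and (\ref{Qdef}) become
$Bh^4=\frac13(3-X^2)A'^2$ and $Qh=\frac29qA'^2$. Therefore
\begin{equation}
\dot a^3=h^3=\frac{3Q}{2B}\,\frac{3-X^2}{q},\qquad
A=\frac{\sqrt{3B}\,h\,(1-X)}{\sqrt{3-X^2}}, \label{ex1}
\end{equation}
with $|X|<\sqrt3$. The relation $d\sigma=(1-X)\,dA/A$ gives
\[
\frac{d\sigma}{dX}=-\frac{15-6X-X^2}{(3-X^2)\,q}<0,
\]
and integration yields
\begin{equation}
a=a_0\,q^{1/6}\,
\frac{(\sqrt3-X)^{(\sqrt3-1)/6}}{(\sqrt3+X)^{(\sqrt3+1)/6}}\,
\exp\Big(-\sqrt{\tfrac53}\,\arctan\frac{2X-3}{\sqrt{15}}\Big).
\label{ex2}
\end{equation}
Equation (\ref{A}) holds by Eq.~(\ref{Bianchi}), since $A'\neq0$. The
solution is analytic throughout, including at $X=1$, where $\phi$
vanishes.

As $X\to\sqrt3$ we have $a\to0$ and $\dot a\propto a^{1+\sqrt3}$. As
$X\to-\sqrt3$ we have $a\to\infty$ and $\dot a\propto a^{1-\sqrt3}$. Thus
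$t$ covers the real line, and
\begin{equation}
a\propto(-t)^{-1/\sqrt3}\quad(t\to-\infty),\qquad
a\propto t^{1/\sqrt3}\quad(t\to+\infty).
\end{equation}
These are the duality related pre- and post-big-bang branches, which in
the classical theory are separated by a singularity \cite{gasperini03}.
Equations (\ref{ex1}) and (\ref{ex2}) join them in a geodesically complete
space-time, with no potential and no adjustable correction terms.

\subsection{The case $3b''+2b>0$}

Part of the regularity survives in other schemes. Let $-3/2<\omega<0$,
$V=E$, $\chi=0$ and $0<\kappa<B/3$. For super YM theory this is the range
$-2b/3<b''<0$, between the two schemes used in Ref.~\cite{brevik99}.
Again $Q$ is constant, and Eqs.~(\ref{A}) and (\ref{Qdef}) form a
polynomial system for $A''$ and $h''$. Eliminating $h''$ from
Eq.~(\ref{Fried}) gives
\begin{equation}
(1-s^2)A'^2+\kappa h'^2+s^2h^2A^2+\Big(\frac B3-\kappa\Big)h^4=Qh+E .
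\end{equation}
Hence $A'$, $h$ and $h'$ are bounded. Every solution is then analytic for
all real $\eta$, through any zeros of $\phi$. We do not claim geodesic
completeness in this case.

If the dilaton is restored, the fourth derivatives in Eqs.~(\ref{Q}) and
(\ref{chi}) have a coefficient matrix with determinant
$4\kappa\sigma+\hat C\chi^2$. The full system is thus regular for
$\sigma>0$. By continuous dependence on the data, a passage through $A=0$
with $A'\neq0$ and $\sigma>0$ persists for small nonzero dilaton data.

\section{Summary}

The actions (\ref{W}) and (\ref{SBD}) lead to the Friedmann equation
(\ref{Fried}) and the scalar equation (\ref{Q}), for any $b''$, dilaton
and exchange function $\lambda$. The anomaly enters both equations even
when $C=0$.

For $\chi=0$ and $3b''+2b=0$, the ghost-free theory divides sharply at
$\omega=0$. Below this value, almost every flat universe with radiation
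and fluids obeying Eq.~(\ref{mix}) is regular and geodesically complete.
This extends the classical window of Ref.~\cite{galkina19} to all of
$-3/2<\omega<0$, which includes the string value, and to arbitrary
constant equations of state. For $\omega\geq0$ every solution containing
radiation is incomplete. Only $b'<0$ was used, so the conclusions hold for
other conformal field theories in the same scheme.

These results concern the homogeneous and isotropic semiclassical
equations, in the Jordan frame where the anomaly is defined. The Einstein
frame metric has scale factor $|A|$ and still degenerates at $\phi=0$.
Loops of the graviton and of $\phi$ are neglected, although the coupling
$1/\phi$ is infinite at that instant. Classically, anisotropy is amplified
near such a point \cite{starobinsky81,gunzig04}. The quantum response to
anisotropy is not contained in Eq.~(\ref{W}), and stability against it
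remains open. So does the global behaviour for a large dilaton. Finally,
a constant negative $\omega$ can describe only the early universe, unless
$\phi$ later acquires a mass. A nonnegative potential for $\phi$ can be
included in $\rho$ and is covered by Theorem 1(i).

\end{document}
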